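# Stochastic search with degenerate space-dependent diffusivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tung and Lawley found by formal asymptotics that heterogeneous diffusion reaches small targets after an exponentially distributed time, provided the diffusivity is bounded above and below and is continuous near the targets. We remove these hypotheses. For a measurable diffusivity that may vanish or diverge on a null set, and any interpretation of the noise for which the motion is recurrent, we prove one formula for the joint law of the search time and the target found. It identifies all possible limit laws for targets off the degenerate set. For such targets it gives necessary and sufficient conditions for the exponential law and for each moment formula. We then solve the case in which the diffusivity is a power of the distance to a point, filament, or wall, allowing targets on that set. One explicit exponent, which depends on the interpretation, decides whether the search time is exponential, Mittag-Leffler, or spread over a logarithmic scale.

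## I. Introduction

Many chemical and cellular processes wait for a diffusing particle to meet a small target. Narrow escape theory describes this first passage time (FPT) $\tau$ [3]. In a heterogeneous medium the diffusivity $D(x)$ depends on position, and the density of the searcher obeys
$$\partial_tp=\nabla\cdot\big[D^\alpha\nabla[D^{1-\alpha}p]\big].\tag{1}$$
The parameter $\alpha\in[0,1]$ specifies the interpretation of the noise: Itô ($\alpha=0$), Stratonovich ($\alpha=1/2$), or kinetic ($\alpha=1$).

Tung and Lawley [1,2] studied (1) in a bounded domain $\Omega$ with small or weakly reactive targets. They found that $\tau$ is asymptotically exponential, with
$$\mathbb E[\tau^q]\sim q!\,(M/C)^q,\qquad \mathbb P(J=j)\sim c_j/C.\tag{2}$$
Here $J$ is the target found, $M=\int_\Omega D^{\alpha-1}dx$, $c_j$ is the flux into target $j$, and $C=\sum_jc_j$. For a perfect target of size $\varepsilon$ at $x_j$ in three dimensions, $c_j\propto\varepsilon D(x_j)^\alpha$.

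Their derivation assumes $0<D_-\le D\le D_+<\infty$. This excludes power laws such as $D\propto|x|^\gamma$, which are among the most studied models of heterogeneous diffusion [4,5]. For these, $M$ can be infinite and there may be no spectral gap, so an expansion about a principal eigenvalue is not available.

In this paper we replace (2) by
$$\mathbb E[e^{-s\tau};J=j]=\frac{c_j}{C+\Phi(s)}+O(c_j),\tag{3}$$
where $\Phi$ does not depend on the targets. We prove (3) uniformly in $s\ge0$ for targets off the degenerate set of $D$ (Theorem 1). The setting of [1] corresponds to $\Phi(s)\sim Ms$. Theorems 2 and 3 determine exactly when the exponential law and the moment formulas hold.

Suppose now that $D$ behaves like the power $\gamma>2$ of the distance to a set of codimension $k$. Theorem 4 shows that search is then governed by
$$\nu=\frac{k-2+\alpha\gamma}{\gamma-2}.$$
The limit law is exponential if and only if $\nu\ge1$. If $0<\nu<1$, it is Mittag-Leffler on the time scale $C^{-1/\nu}$. For small targets off the degenerate set, $\mathbb E[\tau^q]$ is finite if and only if $q<\nu$. A target on that set has $c_j\propto\varepsilon^{d-2+\alpha\gamma}$ in dimension $d$. The interpretation of the noise therefore changes scaling exponents and limit laws, whereas in (2) it changes only prefactors.

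Section II sets up the model, and Section III treats general diffusivities. Section IV treats power laws, with the supporting computations in the appendices. Section V compares the three interpretations, and Section VI discusses earlier work and the limits of our results.

## II. Model formulation

### A. Diffusion process

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded smooth domain. Let $Z\subset\overline\Omega$ be a closed Lebesgue-null set, possibly empty, with $\Omega\setminus Z$ connected, and put $U=\overline\Omega\setminus Z$. We assume that $D$ is measurable and that $D$ and $1/D$ are bounded on compact subsets of $U$. Define
$$dm=D^{\alpha-1}dx,\qquad M=m(\Omega)\in(0,\infty],\qquad \mathcal E(v)=\int_\Omega D^\alpha|\nabla v|^2dx.$$

Let $\mathsf X\supset U$ be the set of points of $\overline\Omega$ near which both $D^\alpha$ and $D^{\alpha-1}$ are integrable. Take $\mathcal E$ on the compactly supported Lipschitz functions $\mathrm{Lip}_c(\mathsf X)$. Its closure in $L^2(m)$ is a regular, strongly local Dirichlet form, and the searcher $X$ is the associated $m$-symmetric diffusion [6]. Its generator is $D^{1-\alpha}\nabla\cdot[D^\alpha\nabla]$, the backward operator of (1), with reflection at $\partial\Omega$. By local ellipticity, $X$ is irreducible and can be started at any point of $U$.

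Our only further assumption on $D$ is recurrence:

**(R)** There are $\chi_n\in\mathrm{Lip}_c(\mathsf X)$ with $0\le\chi_n\le1$, $\chi_n\to1$ a.e., and $\mathcal E(\chi_n)\to0$.

Under (R), $X$ spends infinite time in every ball of $\Omega\setminus Z$ [6]. The condition holds with $\chi_n=1$ whenever $D^\alpha$ and $D^{\alpha-1}$ are integrable.

### B. Targets

The searcher starts at $x_0\in\Omega\setminus Z$ unless a subscript indicates otherwise. Fix a small closed ball $B\subset\Omega\setminus Z$ centered at $x_0$.

The targets are compact sets $T_j\subset\Sigma_j$, $j=1,\dots,N$. The $\Sigma_j\subset\overline\Omega\setminus B$ are fixed disjoint compact sets with each $U\setminus\Sigma_j$ connected, for example small balls about the target centers. We call target $j$ *regular* if $\Sigma_j\cap Z=\emptyset$.

Each target has a trigger time $\sigma_j$.

- For a *perfect* target, $\sigma_j$ is the hitting time of $T_j$.
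- An *imperfect* target is a regular target $T_j\subset\partial\Omega$ near which $D$ is continuous. It triggers when the boundary local time with Revuz measure $d\mu_j=\kappa_jD^{\alpha-1}1_{T_j}dS$ exceeds an independent unit exponential variable. This is the condition $-D\partial_{\mathbf n}u=\kappa_ju$ of [1].

We discard targets that never trigger. Then $\tau=\min_{j\ge1}\sigma_j$, and $J$ is the minimizing index. The path $X$ is continued after $\tau$.

We also introduce a *clock* $\sigma_0$, an independent exponential time of rate $s\ge0$, and put $\mu_0=sm$. Thus $\mathbb E[e^{-s\tau};J=j]$ is the probability that $\sigma_j$ is the smallest of $\sigma_0,\dots,\sigma_N$.

Constants in $O(\cdot)$, $\lesssim$, and $\asymp$ may depend on $\Omega$, $D$, $\alpha$, $B$, and the $\Sigma_j$. They do not depend on $T_j$, $\kappa_j$, or $s$.

### C. Cycles and capacities

Mark the path at unit Poisson rate while it is in $B$, and let $\zeta<\infty$ be the time of the first mark. The marks cut the path into cycles. For $j=0,\dots,N$ define
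$$g_j(x)=\mathbb P_x(\sigma_j<\zeta),\qquad c_j=\int_Bg_j\,dm,$$
and set
$$C=\sum_{j=1}^Nc_j,\qquad\Phi(s)=c_0=\int_B\big(1-\mathbb E_xe^{-s\zeta}\big)\,dm.\tag{4}$$
The function $\Phi$ is continuous, strictly increasing, and concave, with $\Phi(0)=0$.

Let $G$ be the Green operator of $X$ killed at $\zeta$. It is symmetric and $G1_B=1$, so
$$\int_BGf\,dm=\int_\Omega f\,dm\qquad(f\ge0).\tag{5}$$
Taking $f=1$ gives $\lim_{s\to0}\Phi(s)/s=\int_B\mathbb E_x\zeta\,dm=M$.

The $c_j$ are capacities. Let $\mathcal H$ be the completion of $\mathrm{Lip}_c(\mathsf X)$ for the inner product
$$\langle u,v\rangle=\int_\Omega D^\alpha\nabla u\cdot\nabla v\,dx+\int_Buv\,dm,$$
with norm $\|\cdot\|$. By (R), $1\in\mathcal H$. For the clock or an imperfect target, let $W_j(u)=\int u^2d\mu_j$. For a perfect target, let $W_j(u)=0$ if $u=0$ quasi-everywhere on $T_j$, and $W_j(u)=\infty$ otherwise.

For a set $S$ of indices, let $g_S=\mathbb P_\cdot(\min_{j\in S}\sigma_j<\zeta)$. Then $1-g_S$ is the Green potential of $1_B$ for the process killed at $\zeta$ and at these $\sigma_j$. That process has energy $\|u\|^2+\sum_{j\in S}W_j(u)$ [6, Secs. 4.4, 6.1; 7]. A Green potential of $1_B$ minimizes the energy minus $2\int_Bu\,dm$ [6, Sec. 1.5]. Substituting $u=1-v$ gives
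$$c_S:=\int_Bg_S\,dm=\min_{v\in\mathcal H}\Big\{\|v\|^2+\sum_{j\in S}W_j(1-v)\Big\},\tag{6}$$
with minimizer $g_S$. In particular, $\|g_j\|^2\le c_j$.

### D. Local estimates

On compact subsets of $U$ the generator is uniformly elliptic. The elliptic, weak elliptic, and parabolic Harnack inequalities therefore apply there [8, Ch. 8; 9], and they extend to $\partial\Omega$ by reflection. We need three consequences.

First, for each compact $\Sigma\subset U$,
$$\mathbb P_x(\zeta>t)\asymp\mathbb P_y(\zeta>t)\qquad(x,y\in\Sigma,\ t\ge0).\tag{7}$$
To see this, write $v_t=\mathbb P_\cdot(\zeta>t)$ and let $P_t$ be the semigroup of $X$. The marking rate is at most one, so parabolic Harnack gives
$$v_{t+1}(x)\le P_1v_t(x)\lesssim P_2v_t(y)\le e^2v_{t+2}(y)\le e^2v_{t+1}(y).$$
For $t\le1$ we have $e^{-1}\le v_t\le1$.

Second, with $\Sigma_0=\emptyset$,
$$g_j\asymp c_j\quad\text{on each compact subset of }U\setminus\Sigma_j.\tag{8}$$
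For a target, this is Harnack's inequality for $\nabla\cdot[D^\alpha\nabla g_j]=1_BD^{\alpha-1}g_j$. For the clock it follows from (7), since $g_0=\int_0^\infty se^{-st}v_t\,dt$.

Third, let $Q^0f(x)=\mathbb E_xf(X(\zeta))$. For bounded $f\ge0$, this is a nonnegative supersolution of the same elliptic equation. The weak Harnack inequality and (5) give
$$\inf_BQ^0f\gtrsim\int_BQ^0f\,dm=\int_Bf\,dm.$$
This is Doeblin's condition. Hence there is $\delta_0>0$ such that, for all bounded $f$,
$$\operatorname{osc}_BQ^0f\le(1-\delta_0)\operatorname{osc}_Bf.\tag{9}$$

## III. Escape statistics

### A. Joint Laplace transform

We first bound the chance that two triggers fall in the same cycle. The functional in (6) is quadratic, so
$$\|v\|^2+W_i(1-v)\ge c_i+\|v-g_i\|^2\qquad(v\in\mathcal H).$$
Apply this for $i$ and for $j\ne i$, with $v=g_{\{i,j\}}$:
$$\begin{aligned}c_{\{i,j\}}&\ge c_i+c_j+\|v-g_i\|^2+\|v-g_j\|^2-\|v\|^2\\&=c_i+c_j+\|v-g_i-g_j\|^2-2\langle g_i,g_j\rangle.\end{aligned}$$
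By inclusion and exclusion,
$$\int_B\mathbb P_x(\sigma_i<\zeta,\ \sigma_j<\zeta)\,dm=c_i+c_j-c_{\{i,j\}}\le2\langle g_i,g_j\rangle.\tag{10}$$

Suppose target $i$ is regular, and let $u\in\mathcal H$ be nonnegative on $T_i$. For $t>0$, replacing $g_i$ by $\min(g_i+tu,1)$ does not increase the penalty in (6). Truncation does not increase the norm, so minimality forces $\|g_i+tu\|\ge\|g_i\|$. Thus $\langle g_i,u\rangle\ge0$. Take $u=\sup_{\Sigma_i}g_j-g_j$ and use $\langle g_i,1\rangle=c_i$ and (8):
$$\langle g_i,g_j\rangle\le c_i\sup_{\Sigma_i}g_j\lesssim c_ic_j\qquad(i\text{ regular},\ j\ne i).\tag{11}$$

We now sum over cycles, for arbitrary targets. Let $p_j(x)$ be the probability that $\sigma_j$ is the smallest of $\sigma_0,\dots,\sigma_N$. Let $f_j(x)$ be the probability that, in addition, $\sigma_j<\zeta$. Put
$$g=\sum_{j=0}^Nf_j,\qquad c=C+\Phi(s),\qquad Qf(x)=\mathbb E_x\big[f(X(\zeta));\ \zeta<\min_i\sigma_i\big].$$
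The strong Markov property gives
$$p_j=f_j+Qp_j,\qquad Q1=1-g.\tag{12}$$
The operator $Q$ is symmetric on $L^2(B,m)$, because it is the restriction to $B$ of the Green operator of a killed symmetric process. Integrating (12) over $B$ therefore gives the exact identity
$$\int_Bg\,p_j\,dm=F_j:=\int_Bf_j\,dm.\tag{13}$$

Since $\max_ig_i\le g\le\sum_ig_i$ and $f_j\le g_j$, (8) gives $g\asymp c$ and $f_j\lesssim c_j$ on $B$. Taking suprema in (12) yields $\sup_Bp_j\lesssim c_j/c$. Consequently
$$|p_j-Q^0p_j|\le f_j+g\sup_Bp_j\lesssim c_j\quad\text{on }B.$$
By (9), $\operatorname{osc}_Bp_j\lesssim c_j$. With $\Lambda=\int_Bg\,dm\asymp c$, identity (13) becomes
$$p_j(x_0)=F_j/\Lambda+O(c_j).$$

Finally, let $I_j=\sum_{i\ne j}\langle g_i,g_j\rangle$ and $I=\sum_jI_j$, where the indices run from $0$ to $N$. By (10),
$$c_j-2I_j\le F_j\le c_j,\qquad c-2I\le\Lambda\le c.$$
Together with (11), these bounds prove the following.

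**Theorem 1.** *For all $s\ge0$ and $j=1,\dots,N$,*
$$\Big|\mathbb E[e^{-s\tau};J=j]-\frac{c_j}{C+\Phi(s)}\Big|\lesssim c_j+\frac{I_j}{c}+\frac{c_jI}{c^2}.\tag{14}$$
*If all targets are regular, the right side is $O(c_j)$. In particular, $\mathbb P(J=j)=(c_j/C)(1+O(C))$ in that case.*

### B. Limit laws

Consider a family of target configurations with $C\to0$. The error in (14) vanishes under the following separation condition:

**(S)** For $0\le i<j\le N$, $\langle g_i,g_j\rangle=o(c_i+c_j)$ as $C\to0$ and $s\to0$.

By (11), regular targets always satisfy (S). Section IV verifies it for targets on $Z$.

Suppose $\Phi$ is regularly varying at zero with index $\theta\in(0,1]$, meaning that $\Phi(\lambda s)/\Phi(s)\to\lambda^\theta$ as $s\to0$. Define $t_*$ by $\Phi(1/t_*)=C$. Then (14) gives
$$\mathbb E[e^{-s\tau/t_*};J=j]=\frac{c_j}{C}\,\frac1{1+s^\theta}+o(1).\tag{15}$$
The law with Laplace transform $1/(1+s^\theta)$ is the Mittag-Leffler law. Its survival function is $E_\theta(-z^\theta)$, where $E_\theta(x)=\sum_{n\ge0}x^n/\Gamma(1+n\theta)$. For $\theta=1$ it is exponential.

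Conversely, take configurations with $C_n\to0$ and $C_{n+1}/C_n\to1$. Suppose $\tau/t_n$ converges in law to a finite random variable that is not identically zero, with Laplace transform $L$. Using (14) with $s\to0$ so slowly that $\Phi(s)/C_n\to\infty$ shows that $\tau\to\infty$ in probability. Hence $t_n\to\infty$, and (14) gives
$$\Phi(s/t_n)/C_n\to1/L(s)-1\in(0,\infty)\qquad(s>0).$$
A monotone function with such a limit is regularly varying, and the limit is a multiple of $s^\theta$ [10, Sec. VIII.8]. Concavity gives $\theta\le1$, and $L(0+)=1$ gives $\theta>0$. We have proved the following.

**Theorem 2.** *Assume (S) and $C\to0$. If $\Phi$ is regularly varying with index $\theta\in(0,1]$, then*
$$\mathbb P(\tau>zt_*)\to E_\theta(-z^\theta),$$
*and $\tau/t_*$ and $J$ are asymptotically independent.*

*Along sequences with $C_{n+1}/C_n\to1$, this condition on $\Phi$ is also necessary for any rescaling $\tau/t_n$ to have a finite nonzero limit in law. In particular, an exponential limit exists if and only if $\Phi(s)/s$ is slowly varying.*

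If $M<\infty$, then $\theta=1$ and $t_*\sim M/C$.

### C. Moments and residence times

Let $\zeta_1,\zeta_2,\dots$ be the cycle lengths, and let $\mathcal N$ be the index of the cycle containing $\tau$. The event $\{\mathcal N\ge i\}$ is decided before cycle $i$ begins. By (8), there is $\delta_1>0$ with
$$\tau\le\sum_{i\ge1}\zeta_i1_{\mathcal N\ge i},\qquad\mathbb P(\mathcal N\ge i)\le(1-\delta_1C)^{i-1}.\tag{16}$$

*Low moments.* Subadditivity of $1-e^{-st}$ in $t$ and (16) give
$$1-\mathbb Ee^{-s\tau}\le\mathbb E[\mathcal N]\sup_Bg_0\lesssim\Phi(s)/C.$$
Suppose $\Phi$ has index $\theta$, and let $q<q'<\theta$. Potter's bounds [11, Thm. 1.5.6] give, for $z\ge1$ and small $C$,
$$\mathbb P(\tau>zt_*)\lesssim\frac{\Phi(1/(zt_*))}{\Phi(1/t_*)}\lesssim z^{-q'}.$$
So $(\tau/t_*)^q$ is uniformly integrable.

*High moments.* Let $q\ge1$ and $\mathbb E\zeta^q<\infty$. Then $M<\infty$ by (5) and (7). The cycles of length at most $\ell$ contribute at most $\ell\mathcal N$ to (16), and $C\mathcal N$ has uniformly exponential tails. For the other cycles, Minkowski's inequality and (7) give
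$$\Big\|C\sum_i\zeta_i1_{\zeta_i>\ell}1_{\mathcal N\ge i}\Big\|_{L^q}\lesssim\|\zeta1_{\zeta>\ell}\|_{L^q}\;C\sum_i(1-\delta_1C)^{(i-1)/q}\lesssim\|\zeta1_{\zeta>\ell}\|_{L^q}.$$
This vanishes as $\ell\to\infty$, so $(C\tau)^q$ is uniformly integrable.

*Divergence.* Suppose the targets are regular, and let $h(t)=\min(t,\ell)^q$ with $q>0$. The event $\{\tau<\zeta\}$ has probability $O(C)$. On it, the wait for a mark restarts from the compact set $\bigcup_j\Sigma_j\subset U$. By (7),
$$\mathbb Eh(\zeta)\le2^q\,\mathbb E\tau^q+O(C)\,\mathbb Eh(\zeta),$$
uniformly in $\ell$. For small $C$ the last term can be absorbed on the left. Letting $\ell\to\infty$ gives $\mathbb E\zeta^q\lesssim\mathbb E\tau^q$.

*Residence times.* Let $\tau_{\Omega'}$ be the time spent in $\Omega'$ before $\tau$, where $0<m(\Omega')<\infty$. Take $s=0$. Then $R(x)=\mathbb E_x\tau_{\Omega'}$ satisfies $R=u+QR$, where $u$ is the mean time in $\Omega'$ before $\min(\tau,\zeta)$.

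We have $u\le G1_{\Omega'}$, which is bounded on $B$ by (5) and Harnack's inequality with a bounded source. Also $\int_Bu\,dm\to m(\Omega')$ by (5) and dominated convergence. By (16), $\sup_BR\lesssim1/C$. The argument of Section III A then gives $\operatorname{osc}_BR\lesssim1$ and $\int_BgR\,dm=\int_Bu\,dm$. Under (S), $\Lambda\sim C$, so $CR(x_0)\to m(\Omega')$.

Combining these facts with Theorem 2 proves the following.

**Theorem 3.** *Assume (S) and $C\to0$.*

1. *If $\Phi$ has index $\theta\in(0,1]$ and $0<q<\theta$, the $q$th moment of $\tau/t_*$ converges to that of the limit law.*
2. *If $q\ge1$ and $\mathbb E\zeta^q<\infty$, then $\mathbb E\tau^q\sim\Gamma(1+q)(M/C)^q$.*
3. *If $\mathbb E\zeta^q=\infty$ and the targets are regular, then $\mathbb E\tau^q=\infty$ for all small $C$.*
4. *If $0<m(\Omega')<\infty$, then $\mathbb E\tau_{\Omega'}\sim m(\Omega')/C$, even when $M=\infty$.*

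For regular targets, the $q$th moment formula in (2) thus holds exactly when $\mathbb E\zeta^q<\infty$. This condition does not involve the targets.

## IV. Power-law diffusivities

### A. Setup

Let $Z$ be either the wall $\partial\Omega$, with $k=1$, or a compact smooth submanifold of $\Omega$ without boundary and of codimension $k\in\{2,\dots,d\}$. Suppose
$$D(x)=D_0(x)\,r^\gamma,\qquad r=\operatorname{dist}(x,Z),$$
where $\gamma\in\mathbb R$ and $D_0$ is continuous and positive on $\overline\Omega$. Write
$$a=\alpha\gamma,\qquad b=(\alpha-1)\gamma.$$
Then $M<\infty$ exactly when $k+b>0$. We assume
$$k+a>0,\qquad\text{and}\qquad k+b>0\ \text{ or }\ k+a\ge2.\tag{17}$$

This implies (R). If $k+b>0$, take $\chi_n=1$. If $k+a\ge2$, let $\chi_n$ rise from $0$ to $1$ linearly in $\ln r$ on $n^{-2}<r<n^{-1}$, so that $\mathcal E(\chi_n)\lesssim1/\ln n$. In the second case, the same cutoffs show that $\mathcal H$ contains every bounded, locally Lipschitz function on $U$ of finite energy.

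Define
$$\nu=\begin{cases}(k+a-2)/(\gamma-2),&\gamma>2,\\ \infty,&\gamma\le2,\ M<\infty,\\ 1/2,&\gamma=2,\ k+a=2.\end{cases}\tag{18}$$
These cases exhaust (17). We always have $\nu\ge0$, and $\nu>1$ exactly when $M<\infty$.

### B. The medium

If $\nu>1$, then $\Phi(s)\sim Ms$. For $\nu\le1$, put
$$A=\omega_k\,(\gamma-2)^{1-2\nu}\int_ZD_0^{\alpha-\nu}\,dS,$$
where $\omega_1=1$, $\omega_k=|\mathbb S^{k-1}|$ for $k\ge2$, and $0^0=1$. When $k=d$ the integral is a sum. Appendix A proves that, as $s\to0$,
$$\Phi(s)\sim\begin{cases}A\,s\ln(1/s),&\nu=1,\\[2pt] A\,\dfrac{\Gamma(1-\nu)}{\Gamma(\nu)}\,s^\nu,&0<\nu<1,\\[6pt] A/\ln(1/s),&\nu=0.\end{cases}\tag{19}$$
Appendix C proves that, for $q>0$,
$$\mathbb E\zeta^q<\infty\iff q<\nu.\tag{20}$$

### C. The targets

Let perfect targets shrink to distinct points $x_j\in\overline\Omega\setminus B$. Near $x_j$, choose smooth coordinates $y$ that are centered and orthonormal at $x_j$. They should flatten $\partial\Omega$ or $Z$ if $x_j$ lies on it. In these coordinates $T_j=\varepsilon T_j'$, where $T_j'$ is a compact subset of the model space $H$. Here $H=\mathbb R^d$ for an interior point, and $H$ is a closed half-space for a boundary point.

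If $x_j\in Z$, write $y=(y',z)$ with $z\in\mathbb R^k$ normal to $Z$, and set $a_j=a$ and $D_j=D_0(x_j)$. Otherwise set $a_j=0$ and $D_j=D(x_j)$. Define
$$\operatorname{cap}_a(T')=\inf\Big\{\int_H|z|^a|\nabla v|^2dy:\ v\in\mathrm{Lip}_c(H),\ v\ge1\text{ on }T'\Big\}.$$
We assume $d-2+a_j>0$ and $\operatorname{cap}_{a_j}(T_j')>0$. Appendix B proves
$$c_j\sim D_j^\alpha\operatorname{cap}_{a_j}(T_j')\,\varepsilon^{d-2+a_j}.\tag{21}$$

Appendix B also covers two further kinds of target, which we allow as well:

- If $d=2$, $a_j=0$, and $T_j'$ has positive logarithmic capacity, then $c_j\sim2\pi D_j^\alpha/\ln(1/\varepsilon)$. On the boundary, $2\pi$ becomes $\pi$.
- For a shrinking imperfect target with fixed $\kappa_j$, $c_j\sim\kappa_j\int_{T_j}D^{\alpha-1}dS$.

Off $Z$, these expressions agree with the fluxes in [1].

### D. Search statistics

It remains to verify (S). If $k=d$ and $M=\infty$, we assume that no $x_j$ lies in $Z$. Pairs that include a regular target are covered by (11).

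Appendix B shows that, for a perfect target, all but $o(c_j)$ of $\|g_j\|^2$ comes from any fixed neighborhood of $x_j$. For two such targets, Cauchy–Schwarz gives $\langle g_i,g_j\rangle=o(\sqrt{c_ic_j})$.

For the clock, (6) gives
$$\Phi(s)=\|g_0\|^2+s\int_\Omega(1-g_0)^2dm.\tag{22}$$
If $M<\infty$, both $\Phi(s)$ and the last term are asymptotic to $Ms$, so $\|g_0\|^2=o(\Phi)$. If $M=\infty$, Appendix A shows that
$$\lim_{\delta\to0}\ \limsup_{s\to0}\ \frac1{\Phi(s)}\int_{|x-x_j|<\delta}D^\alpha|\nabla g_0|^2dx=0.\tag{23}$$
In either case $\langle g_0,g_j\rangle=o(\sqrt{\Phi c_j})$, and (S) holds.

Theorems 2 and 3 now apply when $\nu>0$, with $\theta=\min(\nu,1)$.

When $\nu=0$, put $s_z=e^{-Az/C}$. Then $\Phi(s_z)\sim C/z$, and (14) gives $\mathbb Ee^{-s_z\tau}\to z/(1+z)$. For $z'<z<z''$,
$$e^{-s_z/s_{z'}}\,\mathbb P(\tau\le1/s_{z'})\le\mathbb Ee^{-s_z\tau}\le\mathbb P(\tau\le1/s_{z''})+e^{-s_z/s_{z''}}.$$
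Since $s_z/s_{z'}\to0$ and $s_z/s_{z''}\to\infty$, it follows that $\mathbb P(\tau\le1/s_z)\to z/(1+z)$. This completes the proof of the following.

**Theorem 4.** *Under the assumptions of this section, $\mathbb P(J=j)=c_j/C+o(1)$ as $\varepsilon\to0$. For each $z>0$ the following limits hold.*

| Regime | Limit law | Time scale $t_\varepsilon$ |
|---|---|---|
| $\nu>1$ | $\mathbb P(\tau>zt_\varepsilon)\to e^{-z}$ | $M/C$ |
| $\nu=1$ | $\mathbb P(\tau>zt_\varepsilon)\to e^{-z}$ | $(A/C)\ln(1/C)$ |
| $0<\nu<1$ | $\mathbb P(\tau>zt_\varepsilon)\to E_\nu(-z^\nu)$ | $\big[A\,\Gamma(1-\nu)/(C\,\Gamma(\nu))\big]^{1/\nu}$ |
| $\nu=0$ | $\mathbb P(\ln\tau>zA/C)\to1/(1+z)$ | none |

*For $0<q<\nu$, the $q$th moment of $\tau/t_\varepsilon$ converges to that of the limit law. If no $x_j$ lies in $Z$ and $q>0$ satisfies $q\ge\nu$, then $\mathbb E\tau^q=\infty$ for all small $\varepsilon$.*

## V. Itô, Stratonovich, and kinetic search compared

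### A. A zero far from the target

Take $d=3$, a single zero $x_*$ of order $\gamma>2$, and one interior spherical target of radius $\varepsilon$ elsewhere. Then
$$\nu_{\rm ito}=\frac1{\gamma-2},\qquad\nu_{\rm strat}=\frac{\gamma+2}{2(\gamma-2)},\qquad\nu_{\rm kin}=\frac{\gamma+1}{\gamma-2}.$$
For $\gamma=4$ these equal $1/2$, $3/2$, and $5/2$.

- The Itô FPT has infinite mean. Its scale is $t_\varepsilon\sim1/(D_0(x_*)\varepsilon^2)$, and its limiting survival function is $e^z\operatorname{erfc}\sqrt z$.
- The Stratonovich FPT is asymptotically exponential on the scale $1/\varepsilon$, but its variance is infinite.
- The kinetic FPT is also asymptotically exponential on the scale $1/\varepsilon$. Its variance is finite and its third moment is infinite.

For bounded, nonvanishing $D$, every kinetic moment depends at leading order only on the diffusivity at the target [1]. Here a single remote zero makes all high moments diverge.

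If $D$ instead vanishes to order $\gamma>2$ on a closed filament, then $\nu=\alpha\gamma/(\gamma-2)$. For Itô search, $\ln\tau$ is then of order $1/\varepsilon$. For kinetic search, $\tau$ itself is of order $1/\varepsilon$.

### B. A degenerate wall

Let $d=3$ and $Z=\partial\Omega$, with $|\alpha\gamma|<1$ and $(1-\alpha)\gamma<1$. For one absorbing disk of radius $\varepsilon$ in the wall, (21) and (27) give
$$\mathbb E\tau\sim\frac{1+\alpha\gamma}{4\cos(\pi\alpha\gamma/2)}\;\frac{\int_\Omega D^{\alpha-1}dx}{D_0(x_1)^\alpha\,\varepsilon^{1+\alpha\gamma}}.\tag{24}$$
At $\gamma=0$ this is the disk formula of [1,2]. For $\gamma\ne0$, only the Itô interpretation keeps the classical exponent. If $\gamma$ is known, the dependence of the mean FPT on the window size therefore determines $\alpha$.

For Stratonovich search with $\gamma\ge2$ and interior targets, $\nu=1/2$ and $A=|\partial\Omega|$. The time scale is $(|\partial\Omega|/C)^2$, whatever the order $\gamma$ and the values of $D_0$ on the wall.

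### C. Splitting probabilities

Let $d\ge3$ and $\gamma>0$, and suppose that one perfect target on $Z$ competes with regular perfect targets of the same size $\varepsilon$. Every pair of targets then satisfies (11). By (14) at $s=0$, the target on $Z$ is found with probability asymptotic to $c_1/C\asymp\varepsilon^{\alpha\gamma}$. It keeps a positive share of the searchers for $\alpha=0$ and a vanishing share for every $\alpha>0$.

## VI. Discussion

We have shown that slow search separates into capacities $c_j$, which describe the targets, and a function $\Phi$, which describes the medium. This proves the leading-order predictions (2) of Tung and Lawley [1,2] for the targets considered here and gives their exact range of validity for regular targets. Outside that range it gives the laws that replace them.

Recent rigorous work concerns constant diffusivity. Carillo, Lelièvre, Normand, Stoltz, and Vaes [12] obtained exit rates and splitting probabilities in any dimension from a quasi-stationary start. They note that their error can exceed the probability of a much smaller hole, whereas Theorem 1 has small relative error for every target. Carillo [13] treated slits and tubes, and Delande et al. [14] treated deterministic starts in the plane. Lindsay et al. [15] derived higher-order asymptotics for reactive patches. All of these lie in the exponential regime. Eigenvalue shifts were expressed through capacities by Felli, Noris, and Ognibene [16], and through fractional capacities by Abatangelo, Felli, and Noris [17].

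The limit laws in Theorem 4 are known in other settings. Their link with regular variation goes back to Darling and Kac [18] and to thinned renewal processes [19]. Pène, Saussol, and Zweimüller [20] and Rechberger and Zweimüller [21] obtained them for hitting times of maps with an infinite invariant measure, and [21] includes index zero. Leibovich and Barkai [5] applied infinite ergodic theory to one-dimensional heterogeneous diffusion. Radice [22] found interpretation-dependent first passage tails, also in one dimension. Our contribution is the estimate (14) for multidimensional heterogeneous diffusion, the resulting criteria, and the exponents and constants of Theorem 4.

Some of our tools are borrowed. Identity (13) follows the potential-theoretic approach to metastability [23]. The one-dimensional problem in Appendix A is the extension problem of Caffarelli and Silvestre [24]. Through that extension, (27) is equivalent to the classical Riesz capacity of a ball [25].

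Several cases are not covered:

- nonrecurrent media and power laws outside (17);
- targets centered at an isolated zero when $M=\infty$;
- targets on $Z$ with $a<0$ and $d-2+a\le0$;
- shrinking imperfect holes, since our reflecting domain is fixed.

We also have not extended the second-order corrections of [1].

## Appendix A: Asymptotics of Φ

We begin with an inequality used in all three appendices. For $p>-k$ and bounded $f$ with $f(\eta)=0$, integration by parts and Cauchy–Schwarz give Hardy's inequality,
$$\int_0^\eta r^{k-1+p}f^2dr\le\frac4{(k+p)^2}\int_0^\eta r^{k+1+p}f'^2dr.\tag{25}$$
Apply it along rays normal to $Z$, after multiplying by a fixed cutoff. Away from $Z$, use Poincaré's inequality. This gives
$$\int_\Omega r^pv^2dx\lesssim\|v\|^2\qquad(v\in\mathcal H,\ p>-k,\ p\ge a-2).\tag{26}$$

**One normal ray.** Let $\nu\le1$, and define
$$\phi_\eta(\lambda)=\min_{f(\eta)=1}\int_0^\eta\big(r^af'^2+\lambda r^bf^2\big)r^{k-1}dr.$$
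For $\gamma>2$, put $\beta=\gamma/2-1$, $\xi=r^{-\beta}/\beta$, and $\xi_\eta=\eta^{-\beta}/\beta$. The integral becomes
$$\int_{\xi_\eta}^\infty(\beta\xi)^{1-2\nu}(f_\xi^2+\lambda f^2)\,d\xi.$$
The minimizer $f(r;\lambda)$ is proportional to $\xi^\nu K_\nu(\sqrt\lambda\,\xi)$, where $K_\nu$ is the modified Bessel function. Hence
$$\phi_\eta(\lambda)=(\beta\xi_\eta)^{1-2\nu}\sqrt\lambda\;\frac{K_{1-\nu}(\sqrt\lambda\,\xi_\eta)}{K_\nu(\sqrt\lambda\,\xi_\eta)}.$$
As $x\to0$, $K_\mu(x)\sim\frac12\Gamma(\mu)(x/2)^{-\mu}$ for $\mu>0$, and $K_0(x)\sim\ln(1/x)$. So as $\lambda\to0$,
$$\phi_\eta(\lambda)\sim\phi(\lambda):=(\gamma-2)^{1-2\nu}\times\begin{cases}\lambda\ln(1/\lambda),&\nu=1,\\ \lambda^\nu\,\Gamma(1-\nu)/\Gamma(\nu),&0<\nu<1,\\ 1/\ln(1/\lambda),&\nu=0.\end{cases}$$
The function $\phi$ does not depend on $\eta$. For $\gamma=2$, the minimizer is $(r/\eta)^{\sqrt\lambda}$ and $\phi_\eta=\sqrt\lambda$, which is the same formula with $\nu=1/2$.

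For a Borel set $Z'\subset Z$, put
$$\Psi(s;Z')=\omega_k\int_{Z'}D_0^\alpha\,\phi(s/D_0)\,dS.$$
Then (19) is equivalent to $\Phi(s)\sim\Psi(s;Z)$.

**Lower bound.** In the tube $\{r<\eta\}$, the volume element is $(1+O(\eta))\,r^{k-1}dr\,d\omega\,dS$, and $|\nabla v|\ge|\partial_rv|$. On $\{r=\eta\}$ we have $g_0\to0$ uniformly as $s\to0$, by (8).

Apply the definition of $\phi_\eta$ to $1-g_0$ on each ray. The tube over $Z'$ then contributes at least
$$(1-o_\eta(1)-o(1))\,\Psi(s;Z')$$
to (22). Here $o(1)$ refers to $s\to0$ at fixed $\eta$, and $o_\eta(1)$ refers to $\eta\to0$. Taking $Z'=Z$ gives the lower bound in (19).

**Upper bound.** Choose a smooth positive $\tilde D$ on $Z$ that is uniformly close to $D_0$. Let $\pi(x)$ be the nearest point of $Z$ to $x$. In (6), take $1-v=f(r;s/\tilde D(\pi(x)))$ in the tube and $v=0$ outside it. The radial energy and the penalty together give $\Psi(s;Z)$, up to a factor that is arbitrarily close to one.

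The tangential gradient is at most a constant times $|\lambda\partial_\lambda f|$, with the constant depending on $\tilde D$. As a function of $\lambda$, $f$ is the Laplace transform of a Bessel hitting time, or a Brownian one if $\gamma=2$. It is therefore convex, decreasing, and at most one, so $|\lambda\partial_\lambda f|\le1-f$. By (25) with $p=a$, applied to $1-f$, the tangential energy is $O(\eta^2)\Psi(s;Z)$. Letting $s\to0$, then $\eta\to0$, and then $\tilde D\to D_0$ proves (19).

**Proof of (23).** Use the lower bound with $Z'=\{x\in Z:|x-x_j|>2\delta\}$ and $\eta<\delta$. This tube misses the ball of radius $\delta$ about $x_j$. By (19), the upper limit in (23) is therefore at most
$$\int_{Z\setminus Z'}D_0^{\alpha-\nu}dS\Big/\int_ZD_0^{\alpha-\nu}dS.$$
This tends to zero with $\delta$ if $k<d$ or $x_j\notin Z$.

## Appendix B: Target capacities

**Perfect targets.** Put $n=d-2+a_j$. Let $\operatorname{cap}(R)$ be the infimum defining $\operatorname{cap}_{a_j}(T_j')$, restricted to functions that vanish for $|y|\ge R$. It decreases to $\operatorname{cap}_{a_j}(T_j')$ as $R\to\infty$. In the logarithmic case, the classical condenser asymptotics give $\operatorname{cap}(R)\sim2\pi/\ln R$, or $\pi/\ln R$ in a half-plane [25].

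On $\{|y|<\delta\}$, the energy density is $(1+o_\delta(1))D_j^\alpha|z|^{a_j}|\nabla_yv|^2$. Rescaled test functions in (6) give
$$c_j\le(1+o_\delta(1))\,D_j^\alpha\varepsilon^n\operatorname{cap}(\delta/\varepsilon).$$
In particular, $c_j\to0$.

For the reverse bound, let $\chi$ be a Lipschitz cutoff equal to one for $|y|<\delta/2$ and zero for $|y|\ge\delta$. Split the support of $\nabla\chi$ into two parts.

- Where $r\ge\eta$, we have $g_j=O(c_j)$ by (8), applied with $\Sigma_j$ sufficiently small.
- Where $r<\eta$, use (26) with $\max(-k,a-2)<p<a$. It bounds the integral of $D^\alpha g_j^2$ by $O(\eta^{a-p}c_j)$.

Letting $\varepsilon\to0$ and then $\eta\to0$ gives $\int D^\alpha g_j^2|\nabla\chi|^2dx=o(c_j)$.

The function $1-g_j$ is a limit in $\mathcal H$ of Lipschitz functions vanishing on $T_j$ [6, Sec. 4.4]. By (26), multiplication by $\chi$ is continuous on $\mathcal H$. So $\chi g_j$ is a limit of admissible functions for the model problem, and
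$$(1-o_\delta(1))\,D_j^\alpha\varepsilon^n\operatorname{cap}(\delta/\varepsilon)\le\mathcal E(\chi g_j)\le\int_{|y|<\delta}D^\alpha|\nabla g_j|^2dx+o(c_j)\le(1+o(1))\,c_j.$$
Letting $\varepsilon\to0$ and then $\delta\to0$ proves (21) and its logarithmic version. Since $\delta$ is arbitrary, it also shows that only $o(c_j)$ of $\|g_j\|^2$ lies outside any fixed neighborhood of $x_j$.

**Imperfect targets.** Taking $v=0$ in (6) gives $c_j\le\mu_j(T_j)$. The trace embedding into $L^p(dS)$ for some $p>2$, with Hölder's inequality, gives
$$\int g_j^2d\mu_j\lesssim\kappa_j|T_j|^{1-2/p}c_j.$$
If $\kappa_j|T_j|^{1-2/p}\to0$, then $c_j\ge\int(1-g_j)^2d\mu_j=(1-o(1))\mu_j(T_j)$. Hence $c_j\sim\mu_j(T_j)$ for small or weakly reactive targets.

**A disk in the wall.** Let $d=3$, $k=1$, and $|a|<1$. Use oblate spheroidal coordinates $|y'|=\cosh\xi\sin\vartheta$ and $z=\sinh\xi\cos\vartheta$, in which the unit disk is $\{\xi=0\}$. Dropping the angular derivatives gives
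$$\int_Hz^a|\nabla v|^2dy\ge\int_0^{2\pi}\!\!\int_0^{\pi/2}\!\!\int_0^\infty v_\xi^2\,\sinh^a\xi\,\cosh\xi\;\cos^a\vartheta\,\sin\vartheta\;d\xi\,d\vartheta\,d\varphi,$$
with equality if $v$ depends only on $\xi$.

The angular integral equals $2\pi/(1+a)$. By Cauchy–Schwarz, the infimum of the $\xi$ integral over profiles going from $1$ to $0$ is the reciprocal of
$$\int_0^\infty\frac{d\xi}{\sinh^a\xi\,\cosh\xi}=\int_0^\infty\frac{t^{-a}\,dt}{1+t^2}=\frac{\pi}{2\cos(\pi a/2)}.$$
Truncations of the optimal profile are admissible and approach this infimum. Therefore
$$\operatorname{cap}_a(\text{unit disk})=\frac{4\cos(\pi a/2)}{1+a}.\tag{27}$$

## Appendix C: Moments of the cycle length

By (7), it suffices to decide when $\int_B\mathbb E_x\zeta^q\,dm$ is finite.

**The case $\nu\le1$.** For $0<q<1$,
$$\int_B\mathbb E_x\zeta^q\,dm=\frac q{\Gamma(1-q)}\int_0^\infty s^{-q-1}\Phi(s)\,ds.$$
By (19), this is finite exactly when $q<\nu$. For $q\ge1$ the moment is infinite because $M=\infty$.

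**The case $\nu>1$.** Let $v_t=\mathbb P_\cdot(\zeta>t)$ and $Y(t)=\int_\Omega v_t\,dm$. By (5), $Y(t)=\int_t^\infty\int_Bv_{t'}\,dm\,dt'$. So for $q>1$,
$$\int_B\mathbb E_x\zeta^q\,dm=q(q-1)\int_0^\infty t^{q-2}\,Y(t)\,dt.\tag{28}$$
Symmetry gives $Y(2t)=\int v_t^2dm$, and hence $Y'(2t)=-\|v_t\|^2$.

If $\gamma\le2$, then (26) with $p=b$ gives $-Y'\gtrsim Y$. Thus $Y$ decays exponentially and all moments are finite.

If $\gamma>2$, split $\int v_t^2dm$ at $r=R$. Use (26) with $p=a-2$ outside and $v_t\le1$ inside:
$$Y(2t)\lesssim R^{2-\gamma}\|v_t\|^2+R^{k+b}\qquad(R>0).$$
Choose $R^{k+b}$ to be a small multiple of $Y(2t)$. Since $k+b=(\nu-1)(\gamma-2)$, this gives $-Y'\gtrsim Y^{1+1/(\nu-1)}$. Hence $Y(t)\lesssim t^{1-\nu}$.

For the reverse bound, take a bump function $0\le f\le1$ supported in $R<r<2R$, with
$$\int f^2dm\asymp R^{k+b},\qquad\|f\|^2\lesssim R^{k+a-2}.$$
Let $P_t^\zeta$ be the semigroup killed at $\zeta$. Positivity and Jensen's inequality for its spectral measure give
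$$Y(t)\ge\int f\,P^\zeta_tf\,dm\ge\Big(\int f^2dm\Big)\exp\Big(-\frac{t\|f\|^2}{\int f^2dm}\Big).$$
Taking $R=t^{-1/(\gamma-2)}$ yields $Y(t)\gtrsim t^{1-\nu}$ for large $t$. So (28) is finite exactly when $q<\nu$, which proves (20).

## References

1. H.-R. Tung and S. D. Lawley, Stochastic search with space-dependent diffusivity, arXiv:2601.08740 (2026).
2. H.-R. Tung and S. D. Lawley, Escape from heterogeneous diffusion, arXiv:2512.19646 (2025).
3. D. Holcman and Z. Schuss, SIAM Rev. **56**, 213 (2014).
4. A. G. Cherstvy, A. V. Chechkin, and R. Metzler, New J. Phys. **15**, 083039 (2013).
5. N. Leibovich and E. Barkai, Phys. Rev. E **99**, 042138 (2019).
6. M. Fukushima, Y. Oshima, and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed. (De Gruyter, 2011).
7. Z.-Q. Chen and M. Fukushima, *Symmetric Markov Processes, Time Change, and Boundary Theory* (Princeton, 2012).
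8. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001).
9. K.-T. Sturm, J. Math. Pures Appl. **75**, 273 (1996).
10. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971).
11. N. H. Bingham, C. M. Goldie, and J. L. Teugels, *Regular Variation* (Cambridge, 1987).
12. L. Carillo, T. Lelièvre, T. Normand, G. Stoltz, and U. Vaes, The narrow escape problem in arbitrary dimension, arXiv:2608.02212 (2026).
13. L. Carillo, Narrow escape problems beyond spherical holes: slits and tubes, arXiv:2610.26514 (2026).
14. L. Delande, T. Lelièvre, B. Nectoux, and T. Normand, arXiv:2610.32829 (2026).
15. A. E. Lindsay, A. J. Bernoff, D. S. Grebenkov, J. G. Hoskins, and M. J. Ward, arXiv:2608.08626 (2026).
16. V. Felli, B. Noris, and R. Ognibene, Calc. Var. Partial Differential Equations **60**, 12 (2021).
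17. L. Abatangelo, V. Felli, and B. Noris, arXiv:1902.03550 (2019).
18. D. A. Darling and M. Kac, Trans. Amer. Math. Soc. **84**, 444 (1957).
19. B. V. Gnedenko and I. N. Kovalenko, *Introduction to Queueing Theory* (Israel Program for Scientific Translations, 1968).
20. F. Pène, B. Saussol, and R. Zweimüller, Return- and hitting-time limits for rare events of null-recurrent Markov maps, Ergodic Theory Dynam. Systems **37** (2017).
21. S. Rechberger and R. Zweimüller, Return- and hitting-time distributions of small sets in infinite measure preserving systems, Ergodic Theory Dynam. Systems **40** (2020).
22. M. Radice, First-passage functionals of Brownian motion in logarithmic potentials and heterogeneous diffusion, arXiv:2307.12699 (2023).
23. A. Bovier and F. den Hollander, *Metastability: A Potential-Theoretic Approach* (Springer, 2015).
24. L. Caffarelli and L. Silvestre, Comm. Partial Differential Equations **32**, 1245 (2007).
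25. N. S. Landkof, *Foundations of Modern Potential Theory* (Springer, 1972).
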